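\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\diag}{diag}

\title{Facet coefficients attain the maximal determinant\\ up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entries of a primitive facet normal of a $0/1$-polytope in $\R^d$, or of a Minkowski sum of staircase simplices, are at most $\delta_{d-1}$, the largest determinant of a zero-one matrix of order $d-1$. We prove that this bound is attained up to an absolute constant factor in every dimension. The best previous lower bound left a factor $2^{o(d)}$. In particular, the largest coefficient has order exactly $d^{d/2}2^{-d}$ whenever a Hadamard matrix of order $d$ exists. The proof shows that $O(n)$ changed entries make the maximal minors of any $n\times(n+1)$ zero-one matrix coprime, and that such changes can be made to an extremal matrix at a bounded cost in the determinant. For sums of $m$ staircase simplices with $m$ proportional to $d$, we determine the largest coefficient up to a factor $e^{o(d)}$. Its exponential rate is piecewise linear in $m/d$, with a break at each of $1/2,1/3,1/4,\ldots$.
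\end{abstract}

\noindent\textbf{Keywords:} facet normal, $0/1$-polytope, staircase simplex, maximal determinant, random integer matrix

\noindent\textbf{MSC Classification:} 52B12, 15B36, 05B20, 60B20, 90C10

\section{Introduction}\label{sec:intro}

A primitive facet normal of an integral polytope is a vector of determinants divided by their greatest common divisor. Determinant bounds therefore limit facet coefficients, but the division can remove almost everything. For example, the $0/1$-simplex obtained from a Hadamard matrix has the largest possible volume, and yet its facet normals have entries $\pm1$. This paper asks how much of the maximal determinant can survive the division.

Let $d\ge2$. Each permutation $\sigma$ of $[d]$ defines a \emph{staircase simplex}
\[
\Delta_\sigma:=\{x\in\R^d:0\le x_{\sigma_1}\le\cdots\le x_{\sigma_d}\le1\}.
\]
Following Qu and Lee~\cite{QL}, let $\h_m(d)$ be the largest absolute entry of a primitive facet normal of a Minkowski sum of $m$ staircase simplices, and put $\h(d):=\max_m\h_m(d)$. Let $\coeff(d)$ be the same maximum over the facets of full-dimensional $0/1$-polytopes in $\R^d$, and let $\delta_n$ be the largest determinant of an $n\times n$ zero-one matrix. Qu and Lee identified the two maxima, so that
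\begin{equation}\label{eq:chain}
\h(d)=\coeff(d)\le\delta_{d-1}\le\frac{d^{d/2}}{2^{d-1}}.
\end{equation}
The first inequality is an equality for $d\le7$, whereas $\coeff(8)=18$ and $\delta_7=32$; see \cite[Section~5]{Ziegler}.

Superexponential lower bounds go back to H\aa stad's threshold gates~\cite{Hastad}. Extending his construction, Alon and V\~u~\cite{AV} proved $\coeff(d)\ge d^{d/2}2^{-2d-o(d)}$, as explained in \cite[Section~5]{Ziegler}. For matrices whose order is a power of two, their construction loses only a factor $2^{o(d)}$. Recently Kuhlmann, Oertel, and Wengiel~\cite{KOW} reached this accuracy in all dimensions. Their theorem concerns zero-sum sequences of sign vectors, but its proof gives $\coeff(d)\ge d^{d/2}2^{-d-o(d)}$. They perturb a Hadamard matrix at random and make the maximal minors coprime with a variant of the surjectivity theorem of Nguyen and Wood~\cite{NW}.

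Our first result determines the order of magnitude. There is an absolute constant $c>0$ such that
\[
c\,\delta_{d-1}\le\h(d)=\coeff(d)\le\delta_{d-1}\qquad\text{for every }d\ge2
\]
(Theorem~\ref{thm:main}). Up to a constant factor, then, the coefficient problem is Hadamard's maximal determinant problem. No hypothesis on the existence of Hadamard matrices is needed. When one of order $d$ does exist, we obtain $\coeff(d)=\Theta(d^{d/2}2^{-d})$.

Like \cite{KOW}, we perturb a matrix of large determinant. Changing each entry of an $n\times n$ matrix with probability $q$ multiplies the expected determinant by roughly $(1-2q)^n$, so a constant loss allows only $O(n)$ changes. The surjectivity theorems of \cite{NW} and \cite{KOW} need $q\ge n^{-1+\varepsilon}$ and $q=n^{-1/6+\varepsilon}$, respectively. No such theorem holds for all starting matrices at $q=O(1/n)$, because a positive fraction of the rows is left untouched. We therefore distribute the changes unevenly. Six forced changes in each row and column exclude short linear relations modulo all primes at once. A further $O(n)$ independent changes give full rank to all but about $\log^2n$ columns, and the remaining columns are perturbed more densely. As a by-product, every $n\times(n+1)$ zero-one matrix is within $O(n)$ changes of one with coprime maximal minors (Corollary~\ref{cor:changes}).

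Two ideas in this argument come from the theory of random matrices. Following only the primes that divide a nonzero minor is a device of Nguyen and Paquette~\cite{NP} and Nguyen and Wood~\cite{NW}. Exchanging random columns for sparser ones is the method of Kahn, Koml\'os, and Szemer\'edi~\cite{KKS}. It builds on work of Hal\'asz~\cite{Halasz}, and Maples~\cite{Maples} used it over finite fields. Here we carry out the exchange for all large primes simultaneously.

Our second result concerns the dependence on the number of summands. Let $g$ be the piecewise linear function with $g(k)=(k+1)\log(k+1)$ at the nonnegative integers. We prove
\[
\h_m(d)\le d^{d/2}\exp\Bigl(-\frac m2\,g\Bigl(\frac{d-1}{m}\Bigr)\Bigr)
\]
for all $m$ and $d$, and we show that this is sharp up to a factor $e^{o(d)}$ when $m$ is proportional to $d$ (Theorem~\ref{thm:linear}). For instance,
\[
\h_m(d)=d^{d/2}\,2^{-d}\,\bigl(4/\sqrt{27}\bigr)^{d-m}\,e^{o(d)}\qquad(d/2\le m\le d).
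\]
The bound $\min\{m^{(d-1)/2},\delta_{d-1}\}$ of \cite[Theorem~4.7]{QL} is exponentially too large whenever $m/d$ tends to a limit in $(0,1)$. We do not determine the growth rate for a fixed number $m\ge3$ of summands.

\smallskip\noindent\emph{Outline.}
Section~\ref{sec:prelim} contains preliminaries, Section~\ref{sec:main} the constant-factor theorem, Section~\ref{sec:linear} the results for linearly many summands, and Section~\ref{sec:order} the consequence for order polytopes.

\smallskip\noindent\emph{Notation.}
We write $[n]:=\{1,\ldots,n\}$, $\e_i$ for a unit vector, and $\e$ for the all-ones vector. Logarithms are natural unless a base is shown, and $p$ always denotes a prime. To \emph{toggle} a zero-one entry is to replace it by its complement. For a subspace $\C\subset\F_p^n$ and $X\in\Z^n$, the relation $X\perp\C$ means that $\xi^\top X=0$ in $\F_p$ for all $\xi\in\C$.

\section{Preliminaries}\label{sec:prelim}

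\subsection{Facet normals and zero-one matrices}

An \emph{$m$-class matrix} is a zero-one matrix whose rows are partitioned into at most $m$ classes, such that rows in the same class have disjoint supports.

\begin{lemma}[{\cite[Theorem~3.1, Lemmas~3.3 and~3.5, Proposition~4.3]{QL}}]\label{lem:QL}
A nonzero vector in $\R^d$ is a facet normal of some sum of $m$ staircase simplices if and only if it spans the kernel of a $(d-1)\times d$ $m$-class matrix. Up to signs, the entries of the primitive such vector are the maximal minors of the matrix divided by their greatest common divisor. The function $\h_m(d)$ is nondecreasing in $m$ and in $d$, and $\h(d)=\h_{d-1}(d)=\coeff(d)$.
\end{lemma}

The maximal minors of an $n\times(n+1)$ integer matrix are coprime exactly when the matrix has rank $n$ modulo every prime. We often use the following consequence of the bound $|\det|\le n!$:
\begin{equation}\label{eq:primes}
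\text{a nonzero determinant of order at most $n$ with entries $0,\pm1$ has at most $n^2$ prime divisors.}
\end{equation}

\subsection{Random vectors modulo a prime}

A subspace of $\F_p^n$ is \emph{$w$-spread} if each of its nonzero vectors has at least $w$ nonzero entries. For $\xi\in\F_p^n$ put $E(\xi):=\sum_i\|\xi_i/p\|^2$, where $\|\cdot\|$ is the distance to the nearest integer. A random vector $X\in\Z^n$ is \emph{$\mu$-diffuse} if
\[
\bigl|\E\exp(2\pi\mathrm{i}\,\xi^\top X/p)\bigr|\le\exp(-\mu E(\xi))\qquad\text{for all $p$ and all }\xi\in\F_p^n.
\]
Toggling the entries of a fixed zero-one vector independently, with a probability $q\in[\mu,1/2]$, gives a $\mu$-diffuse vector. Indeed, each entry contributes a factor of squared modulus $1-4q(1-q)\sin^2(\pi\xi_i/p)\le\exp(-8\mu\|\xi_i/p\|^2)$. By orthogonality of characters, a $\mu$-diffuse vector satisfies
\begin{equation}\label{eq:fourier}
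\Pb(X\perp\C)=\frac1{|\C|}\sum_{\xi\in\C}\E\exp(2\pi\mathrm{i}\,\xi^\top X/p)\le\frac1{|\C|}\sum_{\xi\in\C}e^{-\mu E(\xi)}.
\end{equation}
The next two lemmas are forms of estimates from \cite{Halasz,KKS}. We prove the versions that we need.

\begin{lemma}\label{lem:smallball}
Let $\C\subset\F_p^n$ be $w$-spread of dimension at least $\ell$, where $1\le\ell\le w$. If $X$ is $\mu$-diffuse, then
\[
\Pb(X\perp\C)\le\Bigl(\frac1p+3\sqrt{\frac{\ell}{\mu w}}\Bigr)^{\ell}.
\]
\end{lemma}

\begin{proof}
We may assume that $\dim\C=\ell$. Put $b:=\lfloor w/\ell\rfloor\ge w/(2\ell)$. Deleting fewer than $w$ coordinates is injective on $\C$. So we can choose, one after another, $b$ disjoint sets of $\ell$ coordinates, each of which projects $\C$ bijectively onto $\F_p^\ell$. Discard the other coordinates in \eqref{eq:fourier} and apply H\"older's inequality to the $b$ sets. This gives
\[
\Pb(X\perp\C)\le\Bigl(\frac1p\sum_{z\in\F_p}e^{-\mu b\|z/p\|^2}\Bigr)^{\ell}\le\Bigl(\frac1p+\sqrt{\frac{\pi}{\mu b}}\Bigr)^{\ell}.\qedhere
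\]
\end{proof}

Put $\nu:=n^{-1/2}$ and $L:=\lfloor n^{1/5}\rfloor$. Let $Y\in\Z^n$ have independent entries, equal to $1$ and to $-1$ with probability $\nu/2$ each and to $0$ otherwise. Write $\eta(\C):=\Pb(Y\perp\C)$. For $\nu\le1/4$,
\begin{equation}\label{eq:Y}
e^{-40\nu E(\xi)}\le\E\exp(2\pi\mathrm{i}\,\xi^\top Y/p)=\prod_i\bigl(1-2\nu\sin^2(\pi\xi_i/p)\bigr)\le e^{-8\nu E(\xi)}.
\end{equation}
In particular, $Y$ is $\nu$-diffuse.

\begin{lemma}[Comparison with a sparse vector]\label{lem:compare}
Fix $\gamma>0$, and let $n$ be sufficiently large in terms of $\gamma$. If $\C\subset\F_p^n$ is nonzero and $\gamma n$-spread, and $X$ is $n^{-1/40}$-diffuse, then
\[
\Pb(X\perp\C)\le\frac1p+n^{-3}+\frac{2\eta(\C)}{L}.
\]
\end{lemma}

\begin{proof}
Let $S(t):=\{\xi\in\C:E(\xi)\le t\}$ and $T:=n^{1/20}$. Since $\sqrt E$ satisfies the triangle inequality, the $L$-fold sumset $S'$ of $S(T)$ lies in $S(L^2T)$. The mean of $\|z/p\|^2$ over $z\in\F_p$ is at least $1/14$, so every nonzero subgroup of $\C$ has an element with $E\ge\gamma n/14>L^2T$. Thus $S'$ contains no nonzero subgroup. As $0\in S'$, the stabilizer of $S'$ is trivial.

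By Kneser's theorem \cite[Theorem~5.5]{TV}, if a sum of $L$ finite nonempty subsets of an abelian group has trivial stabilizer, then its size is at least the sum of their sizes minus $L-1$. Hence $|S(T)|\le1+|S(L^2T)|/L$. Now \eqref{eq:fourier} and \eqref{eq:Y} give
\[
\Pb(X\perp\C)\le\frac{|S(T)|}{|\C|}+\exp(-n^{1/40}),\qquad
\eta(\C)\ge e^{-40\nu L^2T}\,\frac{|S(L^2T)|}{|\C|}\ge\frac{|S(L^2T)|}{2|\C|},
\]
where we used $\nu L^2T\le n^{-1/20}$. Since $|\C|\ge p$, the claim follows.
\end{proof}

\section{Any number of summands}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $n\ge1$, some $n\times(n+1)$ zero-one matrix has coprime maximal minors, one of which is at least $c\,\delta_n$ in absolute value. Consequently,
\[
c\,\delta_{d-1}\le\h(d)=\coeff(d)\le\delta_{d-1}\qquad(d\ge2).
\]
\end{theorem}

The second assertion follows from the first by Lemma~\ref{lem:QL}. Finitely many values of $n$ are covered by the matrix $[I,0]$ after decreasing $c$, so throughout this section $n$ is sufficiently large. Put
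\[
h:=\lfloor n/4\rfloor,\qquad k:=\lceil\log^2n\rceil,\qquad\gamma:=10^{-9},\qquad C:=7200/\gamma.
\]
Given an $n\times n$ zero-one matrix $M_0$, we obtain a random matrix $M$ by three independent rounds of toggles.
\begin{enumerate}[label=(T\arabic*)]
\item In every row, toggle six positions among the first $h$ columns. All positions are chosen uniformly and independently, and a position chosen twice is toggled twice.
\item In every column, toggle six positions among the first $h$ rows in the same way.
\item Toggle every entry independently. In row $i$ the probability is $\mu_i:=C/n$ for $i\le n-k$, and $\mu_i:=1/(8k)$ for $i>n-k$.
\end{enumerate}
Let $A$ consist of the first $n-k$ columns of $M$.

The proof has four steps. The toggles keep a maximal determinant large (Lemma~\ref{lem:det}), exclude short relations (Lemma~\ref{lem:short}), and give $A$ full column rank modulo every prime (Lemma~\ref{lem:rank}). Then $k+1$ further columns make the maximal minors coprime (Proposition~\ref{prop:complete}). Only the first step uses any property of $M_0$.

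\begin{lemma}\label{lem:det}
There is an absolute constant $c_1>0$ such that $\det M_0=\delta_n$ implies $\Pb(\det M\ge c_1\delta_n)\ge c_1$.
\end{lemma}

\begin{proof}
Given (T1) and (T3), the columns of $M$ are independent, and the conditional mean of $M$ has independent rows. Multilinearity therefore gives $\E\det M=\det\E M$. Put $S:=2M_0-\e\e^\top$, so that a toggle changes the sign of an entry of $S$. With $\lambda:=(1-2/h)^6$, let $b_i:=\lambda$ for $i\le h$ and $b_i:=1$ otherwise, and let $a_i:=(1-2\mu_i)b_i$. Then
\[
\E M=\tfrac12\bigl(\e\e^\top+\diag(a)\,S\diag(b)\bigr),\qquad
\det\E M=\Bigl(\prod_ia_ib_i\Bigr)f(\bar u,\bar v),
\]
where $\bar u_i:=1/a_i$, $\bar v_i:=1/b_i$, and $f(u,v):=\det\frac12(S+uv^\top)$. The product $\prod_ia_ib_i$ tends to a positive constant.

We have $f(u,v)=f_0+v^\top Qu$ for a scalar $f_0$ and a matrix $Q$. If $u$ and $v$ are sign vectors, then $\frac12(S+uv^\top)$ becomes a zero-one matrix after changing the signs of some rows and columns. Hence $|f|\le\delta_n$ on the cube $[-1,1]^{2n}$. On this cube we also have $|v^\top Qu|=\frac12|f(u,v)-f(-u,v)|\le\delta_n$. Since $f(\e,\e)=\delta_n$ is the maximum on the cube, the partial derivatives there, which are the entries of $Q\e$ and $Q^\top\e$, are nonnegative. The vectors $\bar u-\e$ and $\bar v-\e$ are nonnegative with entries $o(1)$. Therefore
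\[
f(\bar u,\bar v)\ge\delta_n+(\bar v-\e)^\top Q(\bar u-\e)\ge(1-o(1))\delta_n.
\]
Thus $\E\det M\ge2c_1\delta_n$ for a constant $c_1>0$. The claim follows because $\det M\le\delta_n$ always.
\end{proof}

\begin{lemma}[No short relations]\label{lem:short}
With probability $1-o(1)$, the following holds for every prime $p$. Any set of at most $\gamma n$ rows of $M$, restricted to the first $h$ columns, is linearly independent modulo $p$. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
We prove the statement about rows, conditioning on (T2) and (T3). The other statement is proved in the same way. Let $M'$ consist of the first $h$ columns of $M$.

\emph{A certificate.} Let $I$ be a smallest set of rows of $M'$ that is dependent modulo some prime $p$, and suppose that $s:=|I|\le\gamma n$. If these rows are dependent over $\Q$, we take $p=2$. By minimality they have rank $s-1$ modulo $p$, and their relation $y\in\F_p^I$ has no zero entry. Choose $s-1$ columns of $M'[I,\cdot]$ that are independent modulo $p$, and extend them to a set $J$ of $s$ columns. If the rows are independent over $\Q$, do this so that $M'[I,J]$ is nonsingular. By \eqref{eq:primes}, the matrix $M'[I,J]$ determines $p$ up to $2s^2$ choices. Given $p$, it determines $y$ up to a scalar.

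\emph{Counting.} Fix $I$ and $J$. The $6s$ toggles of (T1) in the rows $I$ have $h^{6s}$ equally likely outcomes. Once we know the toggles that land in $J$ and the prime $p$, we know $y$. We then also know the set $T$ of columns in $[h]\setminus J$ that are not annihilated by $y$ before (T1). Every column in $T$ must be hit by a toggle, so $|T|\le6s$. A column outside $J\cup T$ cannot be hit exactly once, since $y$ has no zero entry. Hence at most $3s$ such columns are hit.

Classify each toggle as landing in $J$, as the first hit of a column outside $J\cup T$, or as neither. There are $3^{6s}$ classifications. A toggle of the first kind has $s$ possible positions. There are at most $3s$ toggles of the second kind, each with at most $h$ positions. Given these, a toggle of the third kind has at most $9s$ positions. Since $9s\le h$, the probability that $I$ and $J$ occur in a certificate is at most
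\[
2s^2\,3^{6s}\,h^{3s}(9s)^{3s}\,h^{-6s}=2s^2(81s/h)^{3s}.
\]
There are at most $(en/s)^{2s}$ pairs $(I,J)$, and $h\ge n/5$. So the failure probability is at most
\[
\sum_{1\le s\le\gamma n}2s^2\bigl(e^2\,405^3\,s/n\bigr)^s.
\]
Each term tends to zero and is at most $2s^22^{-s}$, so the sum is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:rank}
With probability $1-o(1)$, modulo every prime the matrix $A$ has rank $n-k$ and a $\gamma n$-spread left kernel.
\end{lemma}

\begin{proof}
The statement about the left kernel follows from Lemma~\ref{lem:short}. For the rank, let $M_i$ be the leading $i\times i$ submatrix of $M$. We grow $M_h$ to $M_{n-k}$ by adding a row and a column at each step, and then to $A$ by adding $k$ rows. We reveal (T1) and (T2) at the start, and (T3) only inside the current submatrix. Let $\mathcal G_i$ be the event that the left and right kernels of $M_h,\ldots,M_i$ are $\gamma n$-spread modulo every prime. By Lemma~\ref{lem:short}, $\Pb(\mathcal G_{n-k})=1-o(1)$.

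\emph{A potential for all primes.} For a submatrix $B$, let $z_p(B)$ be the dimension of its right kernel modulo $p$. Fix a prime $p_*>n!$, so that ranks modulo $p_*$ equal ranks over $\Q$. Let $W(B)$ be the set of primes with $z_p(B)>z_{p_*}(B)$. All other primes have $z_p(B)=z_{p_*}(B)$, and $|W(B)|\le n^2$ by \eqref{eq:primes}. With $\phi(z):=4^z-1$, define
\[
\Psi(B):=n^3\phi(z_{p_*}(B))+\sum_{p\in W(B)}\phi(z_p(B)).
\]
Then $\Psi(B)=0$ if $B$ has full column rank modulo every prime, and $\Psi(B)\ge1$ otherwise.

\emph{Adding a row and a column.} Let $B=M_i$ and $B'=M_{i+1}$, where $h\le i<n-k$. Condition on the revealed toggles, and suppose that $\mathcal G_i$ holds. For every prime, $z_p(B')\le z_p(B)+1$. The first $i$ entries of the new column form a $(C/n)$-diffuse vector. If $z_p(B)\ge8$, then by Lemma~\ref{lem:smallball} this vector lies in the column space of $B$ modulo $p$ with probability at most
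\[
\bigl(\tfrac12+3\sqrt{8/(C\gamma)}\bigr)^8=0.6^8<\tfrac1{50}.
\]
The same bound holds for the new row and the row space. If neither event occurs, the rank grows by two and $z_p$ drops by one. Since $\phi(z-1)\le\phi(z)/4$ and $\phi(z+1)=4\phi(z)+3$, we obtain, whether or not $z_p(B)\ge8$,
\[
\E\,\phi(z_p(B'))\le0.41\,\phi(z_p(B))+4^8.
\]
We apply this to $p_*$ and to the primes in $W(B)$. The primes in $W(B')\setminus W(B)$ contribute to $\Psi(B')$ at most
\[
n^2\phi(z_{p_*}(B)+1)\le\frac4n\Psi(B)+3n^2.
\]
Altogether, $\E\,\Psi(B')\le\frac12\Psi(B)+4^9n^3$. The events $\mathcal G_i$ decrease with $i$, we have $\Psi(M_h)\le2n^34^h$, and there are at least $2h$ steps. Hence
\[
\E\bigl[\Psi(M_{n-k})\mathbf 1_{\mathcal G_{n-k}}\bigr]=O(n^3).
\]

\emph{Adding the last rows.} Suppose that $\mathcal G_{n-k}$ holds, and let $B'$ arise from $B$ by adding one of the last $k$ rows. This row is $1/(8k)$-diffuse. The right kernels only shrink, so they remain $\gamma n$-spread. By Lemma~\ref{lem:smallball} with $\ell=1$, a positive $z_p$ drops with probability at least $0.4$. Thus $\E\,\phi(z_p(B'))\le0.7\,\phi(z_p(B))$. The primes in $W(B')\setminus W(B)$ now contribute at most $n^2\phi(z_{p_*}(B))\le\Psi(B)/n$. So $\E\,\Psi(B')\le0.8\,\Psi(B)$, and
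\[
\E\bigl[\Psi(A)\mathbf 1_{\mathcal G_{n-k}}\bigr]=O(0.8^kn^3)=o(1).
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proposition}[Completion]\label{prop:complete}
Let $A$ be a fixed $n\times(n-k)$ zero-one matrix that has rank $n-k$ and a $\gamma n$-spread left kernel modulo every prime. Let $X_0,\ldots,X_k\in\{0,1\}^n$ be independent and $1/(400k)$-diffuse. With probability at least $1/10$, the matrix $B:=[A,X_0,\ldots,X_k]$ has rank $n$ modulo every prime.
\end{proposition}

\begin{proof}
Let $\C_p$ be the left kernel of $B$ modulo $p$. Every subspace used below lies in the $k$-dimensional left kernel of $A$, and so is $\gamma n$-spread.

\emph{Small primes.} Let $p\le n^{2/5}$. By Lemma~\ref{lem:smallball}, each $X_i$ is orthogonal to a given line in the left kernel of $A$ with probability at most $1/p+n^{-9/20}\le(1+n^{-1/20})/p$. Summing over the lines gives
\[
\Pb(\C_p\ne0)\le\frac{p^k}{p-1}\Bigl(\frac{1+n^{-1/20}}{p}\Bigr)^{k+1}=\frac{1+o(1)}{p(p-1)},
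\]
uniformly in $p$. Since $\sum_p\frac1{p(p-1)}\le1-\frac1{12}-\frac1{30}$, these primes contribute less than $0.89$ to the failure probability. If $\C_2=0$, then $B$ has rank $n$ over $\Q$. It therefore suffices to bound by $o(1)$ the probability that $B$ has rank $n$ over $\Q$ and $\C_p\ne0$ for some $p>n^{2/5}$.

Call a nonzero subspace $\C$ \emph{rich} if $2\eta(\C)/L>1/p+n^{-3}$, and \emph{poor} otherwise. A subspace containing a poor one is poor. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:richpoor}
\Pb(X_i\perp\C)\le
\begin{cases}
2/p+2n^{-3},&\C\text{ poor},\\
4\eta(\C)/L,&\C\text{ rich}.
\end{cases}
\end{equation}

\emph{Poor kernels with $n^{2/5}<p\le n^3$.} Add the columns $X_0,\ldots,X_k$ in order. If $\C_p\neq0$, then at least two of them fail to shrink the current left kernel. That kernel contains $\C_p$, so it is poor when $\C_p$ is poor. By \eqref{eq:richpoor}, the probability of this is at most $(k+1)^2(4/p)^2$. The sum over $p>n^{2/5}$ is $o(1)$.

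\emph{Poor kernels with $p>n^3$.} Extend the columns of $A$ by some of the $X_i$ to a basis of the column space of $B$ modulo $p$. These columns are independent over $\Q$, so further $X_i$ extend them to a basis of $\Q^n$. Exactly one $X_i$ is left over. Deleting it from $B$ leaves a nonsingular matrix $B_i$ whose left kernel modulo $p$ is $\C_p$. Given $B_i$, at most $n^2$ primes yield a nonzero kernel. For each such prime $p>n^3$ with a poor kernel, $X_i$ is orthogonal to that kernel with probability at most $4n^{-3}$. The total is at most $4(k+1)/n$.

\emph{Rich kernels.} Fix $p>n^{2/5}$ and a rich subspace $\C$ of the left kernel of $A$. Put $\eta:=\eta(\C)$, so that $\eta>n^{-3}$. Let $\mathcal E(p,\C)$ be the event that $B$ has rank $n$ over $\Q$ and $\C_p=\C$.

Let $Y_1,\ldots,Y_{10}$ be copies of $Y$, independent of each other and of the $X_i$. The left kernel of $[A,Y_1,\ldots,Y_{j-1}]$ has dimension at least $k-9\ge30$. By Lemma~\ref{lem:smallball} with $\ell=30$, the vector $Y_j$ lies in the column space of this matrix modulo $p$ with conditional probability at most $(n^{-1/5})^{30}\le\eta/2$. So with probability at least $(\eta/2)^{10}$, all $Y_j$ are orthogonal to $\C$ and the columns of $[A,Y_1,\ldots,Y_{10}]$ are independent modulo $p$.

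Suppose that this happens together with $\mathcal E(p,\C)$. Use the $X_i$ to extend these columns to a basis of $\C^\perp$, and then to a basis of $\Q^n$. This takes a set $I$ of exactly $k-10$ indices, and the following event $\mathcal E_I(p,\C)$ holds: the square matrix
\[
B_I:=[A,Y_1,\ldots,Y_{10},(X_i)_{i\in I}]
\]
is nonsingular and has left kernel $\C$ modulo $p$. The eleven vectors $X_i$ with $i\notin I$ are orthogonal to $\C$, and they are independent of $B_I$ as random variables. By \eqref{eq:richpoor},
\[
\Pb(\mathcal E(p,\C))\,(\eta/2)^{10}\le(4\eta/L)^{11}\sum_I\Pb(\mathcal E_I(p,\C)),
\]
and hence $\Pb(\mathcal E(p,\C))\le(8/L)^{11}\sum_I\Pb(\mathcal E_I(p,\C))$.

Now sum over all pairs $(p,\C)$. For fixed $I$, an outcome lies in at most $n^2$ of the events $\mathcal E_I(p,\C)$, because $p$ divides $\det B_I\ne0$ and $p$ determines $\C$. The total is at most
\[
(8/L)^{11}(k+1)^{11}n^2=o(1).\qedhere
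\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M_0$ with $\det M_0=\delta_n$. By Lemmas~\ref{lem:det} and~\ref{lem:rank}, there is an outcome in which $\det M\ge c_1\delta_n$ and $A$ satisfies the hypothesis of Proposition~\ref{prop:complete}. Fix this $A$. Choose $w_1,\ldots,w_k\in\{0,1\}^n$ to maximize $\Delta:=\det[A,w_1,\ldots,w_k]$. Then $\Delta\ge c_1\delta_n$. Exchanging two columns shows that $\Delta$ is also the largest absolute value of such a determinant.

For $i\in[k]$, obtain $X_i$ from $w_i$ by toggling each entry independently with probability $\mu:=1/(400k)$. Let $X_0$ be uniform in $\{0,1\}^n$, and put $D:=\det[A,X_1,\ldots,X_k]$. We have $\E X_i=(1-2\mu)w_i+2\mu(\e/2)$. By multilinearity, $\E D$ is a convex combination of numbers in $[-\Delta,\Delta]$ in which $\Delta$ has weight at least $(1-2\mu)^k\ge0.995$. So $\E D\ge0.99\,\Delta$. Markov's inequality applied to $\Delta-D\ge0$ gives $\Pb(D<\Delta/2)\le0.02$.

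By Proposition~\ref{prop:complete}, with probability at least $0.08$ the matrix $[A,X_0,\ldots,X_k]$ has coprime maximal minors and also satisfies $D\ge c_1\delta_n/2$.
\end{proof}

\begin{corollary}\label{cor:hadamard}
Let $c$ be the constant of Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\alph*)]
\item If there is a Hadamard matrix of order $d\ge2$, then $c\,d^{d/2}2^{1-d}\le\coeff(d)\le d^{d/2}2^{1-d}$.
\item For every $n$, there are an invertible $n\times n$ zero-one matrix $M$ and a zero-one vector $b$ such that $\Z^n/M\Z^n$ is cyclic of order at least $c\,\delta_n$ and is generated by $b$. In particular, the least common denominator of $M^{-1}b$ is at least $c\,\delta_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the last inequality of \eqref{eq:chain} is an equality. For (b), write the matrix of Theorem~\ref{thm:main} as $[M,b]$, with $\det M$ the large minor. Its columns generate $\Z^n$.
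\end{proof}

\begin{corollary}\label{cor:changes}
Every $n\times(n+1)$ zero-one matrix can be given coprime maximal minors by toggling $O(n)$ entries.
\end{corollary}

\begin{proof}
Apply (T1)--(T3) to the first $n$ columns, keeping only the changes in the first $n-k$. The expected number of toggles is $O(n)$, so some outcome with $O(n)$ toggles satisfies the conclusion of Lemma~\ref{lem:rank}. Toggle each entry of the other $k+1$ columns with probability $1/(400k)$. With probability at least $0.99$ this takes at most $n$ toggles, and Proposition~\ref{prop:complete} applies.
\end{proof}

The zero matrix shows that $n$ toggles can be necessary.

\section{Linearly many summands}\label{sec:linear}

Recall that $g$ interpolates the values $g(k)=(k+1)\log(k+1)$ linearly between consecutive nonnegative integers. It is convex. In this section $k$ denotes the number of rows in a class.

\begin{theorem}\label{thm:linear}
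\begin{enumerate}[label=(\alph*)]
\item For all $m\ge1$ and $d\ge2$,
\[
\h_m(d)\le d^{d/2}\exp\Bigl(-\frac m2\,g\Bigl(\frac{d-1}{m}\Bigr)\Bigr).
\]
\item If $d\to\infty$ and $d/m\to x\in[1,\infty)$, then
\[
\h_m(d)=d^{d/2}\exp\Bigl(-\frac{g(x)}{2x}\,d+o(d)\Bigr).
\]
\end{enumerate}
\end{theorem}

Part (a) is a Gram determinant estimate. For (b), we construct nearly orthogonal classes (Lemma~\ref{lem:arrays}), perturb them to get a cokernel with few generators (Lemma~\ref{lem:perturb}), and turn the determinant into a coefficient (Lemma~\ref{lem:chain}).

Let $G_k:=\frac1{k+1}I-\frac1{(k+1)^2}\e\e^\top$ be the covariance matrix of a uniformly random element of $\{0,\e_1,\ldots,\e_k\}$. Its eigenvalues lie in $[(k+1)^{-2},1]$, and $\det G_k=e^{-g(k)}$. For sequences of complex square matrices of order $O(n)$, write $P\approx P'$ if $P-P'$ is the sum of a matrix of operator norm $o(1)$ and a matrix of rank $o(n)$.

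Consider a sequence of zero-one matrices $N$ with $n$ columns, whose rows are divided into classes of bounded sizes $k_1,k_2,\ldots$ with disjoint supports in each class. Call it \emph{nearly orthogonal} if
\[
\tfrac1nNN^\top\approx G:=G_{k_1}\oplus G_{k_2}\oplus\cdots.
\]
Adding or deleting $o(n)$ rows or columns preserves this property. The next lemma is an approximate version of the construction of orthogonal arrays from difference schemes \cite[Chapter~6]{HSS}.

\begin{lemma}\label{lem:arrays}
Fix $k\ge1$ and $\beta\in[0,1]$. There is a nearly orthogonal sequence, defined for all $n$, with $(1-\beta)n+o(n)$ rows in classes of size $k$ and $\beta n+o(n)$ rows in classes of size $k+1$.
\end{lemma}

\begin{proof}
\emph{One class size.} Put $s:=k+1$. A class of size $k$ consists of the indicator vectors of the sets $f^{-1}(a)$, $a\ne0$, for a function $f$ from the columns to $\Z/s\Z$. Given a family of such functions, let $W$ have the rows $n^{-1/2}\chi\circ f$, where $\chi$ runs over the nontrivial characters. By Fourier inversion, $n^{-1/2}N$ differs from $TW$ by a matrix of rank one. Here $T$ is block diagonal with blocks $\frac1s(\overline{\chi(a)})_{a\neq0,\chi\neq1}$, and $TT^*=G$. It therefore suffices to arrange $WW^*\approx I$.

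Suppose that this can be done for all $n$ with $\rho n+o(n)$ rows, as is trivially the case for $\rho=0$. By the prime number theorem for progressions, there is a prime $q\equiv1\pmod s$ with $q\le n/s$ and $q\sim n/s$. Let $\ell:\F_q^\times\to\Z/s\Z$ be a surjective homomorphism, and set $\ell(0):=0$. On the $n-o(n)$ columns $(z,u)\in\Z/s\Z\times\F_q$, define
\[
f_y(z,u):=z+\ell(u-y)\qquad(y\in\F_q).
\]
Summation over $z$ shows that rows belonging to different characters are orthogonal, and that all these rows are orthogonal to every function of $u$ alone. For fixed $\chi$, we have $(\chi(\ell(u-y)))_{y,u}=H+I$, where $H$ is the Jacobsthal matrix of a nontrivial multiplicative character of $\F_q$. The standard character sum gives $HH^*=qI-\e\e^\top$, so $\frac1q(H+I)(H+I)^*\approx I$.

Adjoin the assumed family on $q$ columns, as functions of $u$. This replaces $\rho$ by $1-(1-\rho)/s$. Iterating, with the number of iterations growing slowly with $n$, we reach $\rho=1$.

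\emph{Two class sizes.} Take a prime $q\le\sqrt n$ with $q\sim\sqrt n$, and index $q^2$ columns by $\F_q^2$. For each $y\in\F_q$, pull back a matrix from the first part, with $q$ columns, along the map $(u,v)\mapsto u+yv$. Use class size $k+1$ for $\lfloor\beta q\rfloor$ values of $y$, and class size $k$ for the others. These maps are pairwise independent under the uniform measure. So the normalized inner product of two rows with different $y$ is the product of their means. The normalized Gram matrix thus differs from the direct sum of the $q$ normalized Gram matrices by a matrix of rank at most $q+1$. This proves near orthogonality.
\end{proof}

The union bound in the next proof is similar to the count of invariant factors by Eberly, Giesbrecht, and Villard~\cite{EGV}.

\begin{lemma}\label{lem:perturb}
Let $N$ be a nearly orthogonal sequence of $n\times n$ matrices. There are $n\times n$ zero-one matrices $M$, with disjoint supports in the same classes, such that $(\det M)^2\ge n^ne^{-o(n)}\det G$ and $\Z^n/M\Z^n$ is generated by $\lceil n^{2/3}\rceil$ elements.
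\end{lemma}

\begin{proof}
Let $K$ bound the class sizes, and fix $\varepsilon\in(0,1)$. Independently for each column and each class, with probability $\varepsilon$ replace the corresponding part of $N$ by a uniformly random element of $\{0,\e_1,\ldots,\e_{k_i}\}$. Call the result $M$, and put $\bar M:=\E M$.

\emph{The determinant.} The columns of $M$ are independent, and each has covariance at least $\sigma^2I$, where $\sigma^2:=\varepsilon/(K+1)^2$. As a function of one column, the squared determinant is a positive semidefinite quadratic form. So, for a matrix $\Gamma$ of independent standard Gaussian entries,
\[
\E(\det M)^2\ge\E\det(\bar M+\sigma\Gamma)^2=\sum_{j=0}^n(n-j)!\,\sigma^{2(n-j)}\,s_j,
\]
where $s_j$ is the sum of the squared $j\times j$ minors of $\bar M$. The equality holds because distinct minors of $\Gamma$ are orthogonal in $L^2$.

The matrix $\bar M$ differs from $(1-\varepsilon)N$ by a matrix of rank one. Hence $G^{-1/2}\bar M$ has $j=n-o(n)$ singular values that are at least $(1-\varepsilon-o(1))\sqrt n$. The product of any $j$ eigenvalues of $G$ is at least $\det G$, so $s_j\ge n^j(1-\varepsilon)^{2n}e^{-o(n)}\det G$. Also $(n-j)!\ge n^{n-j}e^{-o(n)}$. Therefore
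\begin{equation}\label{eq:second}
\E(\det M)^2\ge n^n(1-\varepsilon)^{2n}e^{-o(n)}\det G.
\end{equation}

\emph{The cokernel.} Put $r:=\lceil n^{2/3}\rceil$, and let $V\subset\F_p^n$ have codimension at least $r$. Order the classes. By echelon form, at least $r/K$ classes are the last class met by the support of some vector in $V^\perp$. Given the earlier classes, a column of $M$ violates the corresponding equation with probability at least $\varepsilon/(K+1)$. So a column lies in $V$ with probability at most $\theta^r$, where $\theta:=(1-\varepsilon/(K+1))^{1/K}<1$.

If $M$ has rank at most $n-r$ modulo $p$, then some $r$ columns lie in the span of the other $n-r$. This has probability at most $2^n\theta^{r^2}$. The probability that it happens for some $p\le n^n$ is $\exp(-\Omega(n^{4/3}))$. Since $(\det M)^2\le n^n$, these outcomes contribute $o(1)$ to \eqref{eq:second}. Some other outcome therefore attains the lower bound in \eqref{eq:second}. It is nonsingular and has rank greater than $n-r$ modulo every prime, so its cokernel is generated by $r$ elements. Finally, let $\varepsilon$ tend to zero slowly.
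\end{proof}

\begin{lemma}\label{lem:chain}
Let $n\ge2$, and let $M$ be a nonsingular $n\times n$ $m$-class matrix with classes of size at most $K$. If $\Z^n/M\Z^n$ is generated by $r\ge1$ elements, then $\h_{m+R}(n+R)\ge|\det M|$ for some $R=O(Kr\log n)$.
\end{lemma}

\begin{proof}
\emph{An integer system.} Write $\Z^n/M\Z^n$ as a direct sum of cyclic groups of orders $q_1,\ldots,q_r$. Choose generators $b_1,\ldots,b_r\in\Z^n\cap M[0,1)^n$, so that their entries lie in $[0,n]$. The dual characters are represented by vectors $y_j\in[0,1)^n$. Thus $y_j^\top M$ is integral, and there are integers $z_{ji}$ with $|z_{ji}|\le n^2$ such that $y_j^\top b_j=z_{jj}+1/q_j$ and $y_j^\top b_i=z_{ji}$ for $i\ne j$. In the unknowns $x\in\R^n$ and $t_0,\ldots,t_r$, consider the $n+r$ equations
\begin{equation}\label{eq:system}
Mx-\sum_{i=1}^rt_ib_i=0,\qquad\qquad y_j^\top Mx-\sum_{i=1}^rz_{ji}t_i-t_{j-1}=0\quad(j\in[r]).
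\end{equation}
Given the first $n$ equations, the others say that $t_j=q_jt_{j-1}$. So the solutions form a line. The solution with $t_0=1$ is integral, because $q_i$ divides $t_i$, and it has $t_r=|\det M|$.

\emph{A zero-one system.} A \emph{step} introduces a new unknown $v$ and an equation $v+\sum_{u\in S}u=0$, where $S$ is a set of existing unknowns. This equation forms a class of its own. Negating, copying, and doubling an unknown each take $O(1)$ steps. By Horner's rule in base two, a linear form with integer coefficients of size $O(n^2)$ is represented by a new unknown after $O(\log n)$ steps. Replace each of the last $r$ equations of \eqref{eq:system} by the equation stating that the corresponding unknown is zero, again in a class of its own.

Next, in $O(Kr\log n)$ steps, create separate unknowns $v_{i,a,l}=-2^at_i$ for $i\in[r]$, $0\le a\le\log_2n$, and $l\in[K]$. In the $l$-th row of each class of $M$, use the binary digits of the entries of the $b_i$ to replace the terms in $t$ by a sum of unknowns $v_{i,a,l}$. Rows in one class still have disjoint supports.

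The resulting zero-one system has one more unknown than it has equations. Its solution space is spanned by an integer vector that has both $1$ and $|\det M|$ among its entries. Now apply Lemma~\ref{lem:QL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{(a)} By Lemma~\ref{lem:QL}, it suffices to bound a maximal minor $D$ of a $(d-1)\times d$ $m$-class matrix. Replace the omitted column by zero and adjoin the row $\e^\top$. The resulting square matrix has determinant $\pm D$. Project the other rows onto $\e^\perp$. Then $D^2$ is $d$ times their Gram determinant.

Consider a class of $k$ rows whose supports have sizes $n_1,\ldots,n_k$, and put $n_0:=d-\sum_{i\geq1}n_i$. The projected rows of this class have Gram determinant $n_0n_1\cdots n_k/d$. By the inequality of arithmetic and geometric means, this is at most $d^ke^{-g(k)}$. The class sizes $k_1,\ldots,k_m$, some possibly zero, sum to $d-1$. Fischer's inequality and the convexity of $g$ now give
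\[
D^2\le d^d\exp\Bigl(-\sum_ig(k_i)\Bigr)\le d^d\exp\Bigl(-m\,g\Bigl(\frac{d-1}m\Bigr)\Bigr).
\]

\emph{(b)} The upper bound follows from (a). For the lower bound, put $n:=d-\lceil d^{3/4}\rceil$, $k:=\lfloor x\rfloor$, and $\beta:=(x-k)(k+1)/x$. Lemma~\ref{lem:arrays} gives a nearly orthogonal sequence with $n+o(n)$ rows in $n/x+o(n)$ classes, for which
\[
\log\det G=-\frac{g(x)}x\,n+o(n).
\]
Delete $o(n)$ classes so that at most $n$ rows and at most $m-d^{3/4}$ classes remain. Then add one zero row to each of $o(n)$ classes to make the matrix square. This preserves near orthogonality and the estimate for $\det G$.

Apply Lemma~\ref{lem:perturb}, and then Lemma~\ref{lem:chain} with $R=O(d^{2/3}\log d)\le d^{3/4}$. By monotonicity,
\[
\h_m(d)\ge n^{n/2}\exp\Bigl(-\frac{g(x)}{2x}\,n-o(n)\Bigr).
\]
The claim follows because $(d-n)\log d=o(d)$.
\end{proof}

\begin{remark}
For $(d-1)/2\le m\le d-1$, the bound in (a) equals $d^{d/2}2^{1-d}(4/\sqrt{27})^{d-1-m}$. Combined with Corollary~\ref{cor:hadamard}(a), it shows that when a Hadamard matrix of order $d$ exists, reaching any fixed fraction of $\h(d)$ requires $d-O(1)$ summands.
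\end{remark}

\section{Order polytopes}\label{sec:order}

For a poset $P$ on $[d]$, let $M(P)$ be the sum of the staircase simplices indexed by the linear extensions of $P$. Its facet normals govern the convex-hull formulation of the disjunction over Stanley's triangulation of the order polytope~\cite{QLposet}. For the antichain, $M(P)$ has every facet normal of every sum of staircase simplices in $\R^d$ \cite[Remark~3.7]{QL}. Theorem~\ref{thm:main} therefore shows that the largest entry of a primitive facet normal of $M(P)$, over all posets on $[d]$, lies between $c\,\delta_{d-1}$ and $\delta_{d-1}$.

\smallskip\noindent\emph{Open questions.}
Our constant $c$ is extremely small, and we have made no attempt to optimize it. We do not know whether $\coeff(d)/\delta_{d-1}$ converges. Nor does our argument give a comparable estimate for the largest entry of the inverse of a zero-one matrix, studied in \cite{AV}. That problem needs a large minor inside a matrix of small nonzero determinant, and coprimality does not provide one.

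\end{document}
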